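# A short proof of the completeness of the fermionic basis of the XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boos, Jimbo, Miwa and Smirnov used fermionic creation operators to construct a basis of the quasi-local operators supported on $n$ sites of the homogeneous XXZ chain. We give a simpler proof of their theorem. Their contour integrals are replaced by the fact that an alternating series in $n$ variables has no terms of degree below $\binom n2$. Their passage to the free-fermion point and bosonization are replaced by Pieri's rule. The proof needs no genericity assumption on $q$ beyond its not being a root of unity. It also shows that completeness does not depend on the anticommutativity of the creation operators.

## 1. Known results and what is new

Boos, Jimbo, Miwa, Smirnov and Takeyama [2] constructed creation operators $t^*,b^*,c^*$ acting on the quasi-local operators of the XXZ chain. They proved completeness for the inhomogeneous chain and conjectured it for the homogeneous one. Boos, Jimbo, Miwa and Smirnov [1, Theorem 3.3] proved the conjecture by exhibiting a basis for each interval. They assumed that the fermionic creation operators anticommute, which was proved later in [4].

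The theory is the subject of the monograph [5] and of the review [6], which refers to [1] for completeness. The proof in [1] is the only one I know, and the comparisons below are with it. I have not been able to consult the text of [5].

That proof has two computational steps. We replace both.

**Support.** To show that the proposed vectors are supported on $[1,n]$, [1] rewrites them in a second family of fermions, using a $2l$-fold contour integral and the Cauchy determinant. We obtain all these vectors from one coefficient functional, which ignores symmetric factors with constant term $1$. The support statement follows directly (Section 3).

**Independence of the $t^*_p$.** Here [1] specializes to $q=\sqrt{-1}$, applies a Jordan–Wigner transformation, computes the action of $t^*$ on the free fermions, and bosonizes. This gives independence for generic $q$. We use only that one entry of the $R$-matrix has a nonzero linear term, so that the leading part of a product of $R$-matrices is Pieri's rule (Section 4). This works at each $q$ and also covers the translation $t_1^*$.

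There are two by-products: a uniform description of the operators on $n$ sites (part (c) of the Theorem), and a proof of completeness that does not need [4] (Section 6).

We keep two ideas of [1]: dividing by $t^*$ to control the right end of the support, and the final elimination by annihilation operators. Both are proved in full below. No result proved in [1] is used.

## 2. Setting and statement

### Quasi-local operators

As in [1], $q\in\mathbb C^\times$ is not a root of unity, $q^\alpha$ is an indeterminate, and the ground field is $\Bbbk=\mathbb C(q^\alpha)$. Each site $j\in\mathbb Z$ carries a copy of $\mathbb C^2$ with basis $\uparrow,\downarrow$. Put $S(k)=\frac12\sum_{j\le k}\sigma^3_j$. A local operator $\mathcal O$ has spin $s$ if $[S(\infty),\mathcal O]=s\mathcal O$.

Let $W_{[k,m]}$ be the span of the operators $q^{2(\alpha-s)S(k-1)}\mathcal O$, where $s\in\mathbb Z$ and $\mathcal O$ has spin $s$ and acts on the sites $k,\dots,m$. Let $W$ be the union of these spaces, and put
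$$W_{\ge k}=\bigcup_m W_{[k,m]},\qquad W_{\le m}=\bigcup_k W_{[k,m]},\qquad v=q^{2\alpha S(0)}.$$
Then
$$v\in W_{\ge1}\cap W_{\le0},\qquad W_{\ge1}\cap W_{\le n}=W_{[1,n]},\qquad \dim W_{[1,n]}=4^n .$$

### The $R$-matrix

Write $u=\zeta^2-1$, where $\zeta$ is the spectral parameter. Let $R_j(u)$ be the six-vertex matrix $\widetilde R^\vee_{j+1,j}(\zeta^2)$ of [2], acting on the sites $j,j+1$ and normalized to fix $\uparrow\uparrow$ and $\downarrow\downarrow$. It conserves spin, and $R_j(0)=1$. Its entry taking $\uparrow\downarrow$ to $\downarrow\uparrow$ is
$$\frac{\zeta-\zeta^{-1}}{q\zeta-q^{-1}\zeta^{-1}}=\gamma u+O(u^2),\qquad \gamma=\frac1{q-q^{-1}}\neq0. \tag{1}$$

Put $\mathbb R_jX=R_jXR_j^{-1}$. The operator $\mathbb R_j^{\pm1}-1$ is divisible by $u$, maps $W_{[k,m]}$ into $W_{[k-1,m+1]}[[u]]$, and kills $W_{[k,m]}$ unless $k-1\le j\le m$. Hence, when a product of the $\mathbb R_j^{\pm1}$ acts on $W_{[k,m]}$, only the factors with $k-p\le j<m+p$ matter modulo $u^{p+1}$. The infinite ordered products below are therefore well defined and can be handled like finite ones.

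### Facts from the construction

The operators $t_p^*,b_p^*,c_p^*,b_p,c_p$ $(p\ge1)$ act on $W$. We normalize them as in [1], and write $x(u)=\sum_{p\ge1}x_pu^{p-1}$ for $x=t^*,b^*,c^*$. We use the following properties of their construction.

**(F1)** ([2]; summarized in [3, §1].) The $t_p^*$ commute with all these operators, and $\tau=t_1^*/2$ is the shift by one site to the right. Each $b_p^*$ raises spin by one. The annihilation operators $b_p,c_p$ anticommute among themselves, kill $v$, and kill any given vector when $p$ is large. Moreover,
$$[b_p,b_r^*]_+=[c_p,c_r^*]_+=\delta_{pr},\qquad [b_p,c_r^*]_+=[c_p,b_r^*]_+=0 .$$

**(F2)** (Assumed in [1], proved in [4].) The $b_p^*,c_p^*$ anticommute among themselves.

**(F3)** ([2, §3.4 and Lemma 3.7].) The series $h(u)=(t_1^*)^{-1}t^*(u)=1+\sum_{p\ge1}h_pu^p$ is given by
$$h(u)=\cdots\mathbb R_1\mathbb R_0\mathbb R_{-1}\cdots. \tag{2}$$
For $x=b^*,c^*$ and $X\in W_{[k,m]}$, there is $Y\in W_{[k,m+1]}[[u]]$ such that
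$$x(u)X=\cdots\mathbb R_{m+2}\mathbb R_{m+1}Y. \tag{3}$$

(The case of $c^*$ comes from that of $b^*$ by spin reversal. This changes the $\mathbb R_j$ by diagonal gauge factors, which telescope and are absorbed into $Y$.)

The theorem also involves operators $\bar b_p$. We take their expression from [3, Corollary A.2] as the definition:
$$\bar b_p=-\sum_{r\ge0}t^*_{r+1}b_{p+r}.$$
By (F1), they kill $v$, commute with $t^*$, and anticommute with each other and with all $c_r,c_r^*$. Also
$$[\bar b_p,b^*(u)]_+=-u^{p-1}t^*(u),\qquad [c_p,c^*(u)]_+=u^{p-1}. \tag{4}$$

### The vectors $B_J$

For a set $I=\{i_1>\dots>i_l\}$ of positive integers and a family of operators $x_p$, write $x_I=x_{i_1}\cdots x_{i_l}$. Put
$$a_I(z_1,\dots,z_l)=\det\big(z_r^{\,i_s-1}\big)_{r,s=1}^l,\qquad s_I=a_I/a_{[1,l]} .$$
Thus $s_I$ is the Schur polynomial of the partition $(i_1-l,\dots,i_l-1)$. For sets of size $l$, the Littlewood–Richardson numbers are defined by
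$$s_J\,a_K=\sum_I C^I_{J,K}\,a_I. \tag{5}$$

Fix $n\ge1$, and write $I^c=[1,n]\setminus I$. For $J\subset[1,n]$ with $|J|=l$, the vector $B_J$ of [1] is
$$B_J=\sum_{\substack{I,K\subset[1,n]\\|I|=|K|=l}}C^I_{J,K}\;\varepsilon_I\,c_K^*\,b^*_{I^c}\,v. \tag{6}$$
Here $\varepsilon_I$ is the sign of the permutation that sorts the concatenation of the decreasing lists $I,I^c$ into decreasing order. In other words, $\varepsilon_Ic_K^*b^*_{I^c}$ is the product $b_n^*\cdots b_1^*$ with each $b^*_{i_r}$ replaced by $c^*_{k_r}$, which is how it is written in [1].

### The bracket

For a vector-valued power series $G(u_1,\dots,u_n)$, define
$$\operatorname{Alt}G=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,G(u_{\sigma(1)},\dots,u_{\sigma(n)}),$$
and let $\langle G\rangle$ be the coefficient of $u_1^{n-1}u_2^{n-2}\cdots u_n^0$ in $\operatorname{Alt}G$. This is the classical top divided difference, evaluated at the origin.

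Let $U_n$ be the span of the vectors
$$\big\langle f(u_1,\dots,u_n)\,x^{(1)}(u_1)\cdots x^{(n)}(u_n)\,v\big\rangle, \tag{7}$$
where $f\in\Bbbk[u_1,\dots,u_n]$ and each $x^{(i)}$ is one of $1,t^*,b^*,c^*$. Here $1$ denotes the constant series equal to the identity operator.

**Theorem.** *Let $q\in\mathbb C^\times$ be any number that is not a root of unity, and let $n\ge1$.*

**(a)** *The vectors*
$$\bar b_M\,c_N\,B_J,\qquad J\subset[1,n],\quad M\subset[1,n-|J|],\quad N\subset[1,|J|], \tag{8}$$
*form a basis of $W_{[1,n]}$.*

**(b)** *The monomials*
$$(t_1^*)^p\,t^*_{i_1}\cdots t^*_{i_r}\,b_L^*\,c_K^*\,v, \tag{9}$$
*where $p\in\mathbb Z$, $r\ge0$, $i_1\ge\dots\ge i_r\ge2$, and $L,K$ are finite sets of positive integers, form a basis of $W$.*

**(c)** *$W_{[1,n]}=U_n$.*

Part (a) is the main theorem of [1], and (b) is its intended consequence.

## 3. Support

**Lemma 1.** *Let $x\in\{1,t^*,b^*,c^*\}$. The coefficients of $x(u)$ preserve $W_{\ge1}$. The coefficients of $\tilde x(u)=h(u)^{-1}x(u)$ map $W_{\le m}$ into $W_{\le m+1}$.*

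*Proof.* Let $X\in W_{[k,m]}$. Formula (3) also holds for $x=1$, with $Y=X$. It holds for $x=t^*=2h\tau$ as well, with $Y=2\,\mathbb R_m\cdots\mathbb R_k\,\tau X$. The right side of (3) lies in $W_{\ge k}[[u]]$, which gives the first claim. Cancelling the common factors of (2) and (3) gives
$$\tilde x(u)X=\cdots\mathbb R_{m-1}^{-1}\mathbb R_m^{-1}Y.$$
No factor on the right touches a site beyond $m+1$. ∎

**Proposition 2.** $U_n\subset W_{[1,n]}$.

*Proof.* Every monomial of an alternating series has distinct exponents, and so has degree at least $\binom n2$. The bracket extracts a coefficient of exactly this degree. If $H$ is a symmetric operator-valued series with constant term $1$, then $\operatorname{Alt}(HG)=H\operatorname{Alt}G$, and therefore
$$\langle HG\rangle=\langle G\rangle .$$
Take $H=h(u_1)^{-1}\cdots h(u_n)^{-1}$. Since the $h_p$ are central, we get
$$\big\langle f\,x^{(1)}(u_1)\cdots x^{(n)}(u_n)v\big\rangle=\big\langle f\,\tilde x^{(1)}(u_1)\cdots\tilde x^{(n)}(u_n)v\big\rangle .$$
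By Lemma 1, the left side lies in $W_{\ge1}$ and the right side lies in $W_{\le n}$. ∎

**Lemma 3.** *All the vectors (8) lie in $U_n$.*

*Proof.* Let $l=|J|$, $u'=(u_1,\dots,u_l)$ and $u''=(u_{l+1},\dots,u_n)$. By (F2) and (5),
$$s_J(u')\,c^*(u_1)\cdots c^*(u_l)\,b^*(u_{l+1})\cdots b^*(u_n)=\sum_{I,K,L}C^I_{J,K}\,a_I(u')\,a_L(u'')\,c_K^*b_L^* .$$
By the definition of the bracket, $\langle a_I(u')a_L(u'')\rangle$ equals $l!\,(n-l)!\,\varepsilon_I$ if $I\sqcup L=[1,n]$, and is zero otherwise. Sets $K\not\subset[1,n]$ do not contribute, because then every monomial of $s_Ja_K$ has an exponent at least $n$. Comparing with (6) gives
$$B_J=\frac{1}{l!\,(n-l)!}\Big\langle s_J(u')\,c^*(u_1)\cdots c^*(u_l)\,b^*(u_{l+1})\cdots b^*(u_n)\,v\Big\rangle\in U_n .$$

Now apply $\bar b_p$ or $c_p$ to a vector (7), and move it to the right until it kills $v$. By (4), each resulting term replaces one factor $b^*(u_i)$ by $\pm u_i^{p-1}t^*(u_i)$, or one factor $c^*(u_i)$ by $\pm u_i^{p-1}\cdot1$. Such a term again has the form (7). Hence $\bar b_p$ and $c_p$ preserve $U_n$. ∎

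## 4. Independence of the monomials

Let $A$ be the ring $\Bbbk[\tau^{\pm1},h_1,h_2,\dots]=\Bbbk[(t_1^*)^{\pm1},t_2^*,t_3^*,\dots]$, with its generators regarded as independent variables. It acts on $W$.

**Proposition 4.** *If $P\in A$ is nonzero, then $Pv\ne0$.*

*Proof.* After multiplying by a power of $\tau$, we may write
$$P=\sum_{r\ge0}P_r(h_1,h_2,\dots)\,\tau^{-r},\qquad P_0\ne0 .$$
Give $h_p$ weight $p$. Let $Q$ be the part of $P_0$ of highest weight, and call that weight $d$. Choose $n$ larger than the weight of every monomial in every $P_r$.

Since $P$ commutes with the $b_p^*$, it suffices to show that $PB\neq0$ for $B=B_\emptyset=b_n^*\cdots b_1^*v$. This vector is nonzero, because $b_1\cdots b_nB=v$. It has spin $n$, and it lies in $W_{[1,n]}$ by Section 3. It is therefore a nonzero multiple of
$$q^{2(\alpha-n)S(0)}\sigma_1^+\cdots\sigma_n^+ .$$

*Step 1: pass to $n$ particles.* For an $n$-element set $I\subset\mathbb Z$, let $|I\rangle$ be the configuration whose up spins, or particles, occupy $I$. Define its *displacement* to be $\sum_{i\in I}i-(1+\dots+n)$.

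For $X=q^{2(\alpha-n)S(0)}\mathcal O$ of spin $n$, let $\pi(X)$ be the result of applying $X$ to the all-down configuration. Here we drop an infinite additive constant by reading $S(0)$ as the number of particles at sites $\le0$. Thus $\pi(X)$ is a finite combination of the $|I\rangle$. In particular, $\pi(\tau^{-r}B)$ is a nonzero multiple of $|[1-r,n-r]\rangle$, which has displacement $-rn$.

Since $R_j$ fixes the all-down configuration, $\pi(R_jXR_j^{-1})=R_j\pi(X)$. So (2) gives
$$\pi(h_pX)=T_p\,\pi(X),\qquad\text{where}\quad \sum_{p\ge0}T_pu^p=\cdots R_1R_0R_{-1}\cdots .$$
On a given $|I\rangle$, only finitely many factors matter at each order in $u$, as before.

*Step 2: keep the largest displacement.* Let $e_j$ move a particle from site $j$ to an empty site $j+1$, and give zero when this is impossible. By (1), $R_j$ equals $1+\gamma ue_j$ plus terms whose power of $u$ exceeds the change they make in the displacement. Consequently $T_p$ equals $\gamma^p\Gamma_p$ plus terms that raise the displacement by less than $p$, where
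$$\sum_{p\ge0}\Gamma_pu^p=\cdots(1+ue_1)(1+ue_0)(1+ue_{-1})\cdots. \tag{10}$$
By the choice of $n$, the terms of $\pi(PB)$ with $r\ge1$ have negative displacement. The part of $\pi(PB)$ of displacement $d$ is therefore a nonzero constant times
$$Q(\Gamma_1,\Gamma_2,\dots)\,|[1,n]\rangle, \tag{11}$$
with the factors of each monomial taken in any fixed order.

*Step 3: apply Pieri's rule.* The factors of (10) act in order of increasing $j$. So each particle may move any distance to the right, provided it stops before the original position of the next particle. Each such outcome arises exactly once. Thus $\Gamma_p|I\rangle=\sum|I'\rangle$, summed over
$$i_1'\ge i_1>i_2'\ge i_2>\dots>i_n'\ge i_n,\qquad \sum_s(i_s'-i_s)=p .$$
For sets $I$ of positive integers, identify $|I\rangle$ with $s_I(z_1,\dots,z_n)$. The displayed condition says that a horizontal strip of size $p$ is added to the partition. By Pieri's rule [7, I.(5.16)], $\Gamma_p$ is multiplication by the complete symmetric polynomial $\eta_p(z_1,\dots,z_n)$. (This realization of Pieri's rule by hopping operators is standard; compare [8].)

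Since $s_{[1,n]}=1$, the vector (11) is identified with $Q(\eta_1,\eta_2,\dots)$. Only $\eta_1,\dots,\eta_n$ can occur, and they are algebraically independent [7, I.2]. Hence (11) is nonzero. ∎

**Corollary 5.** *The monomials (9) are linearly independent.*

*Proof.* Suppose $\sum P_{L,K}\,b_L^*c_K^*v=0$, with $P_{L,K}\in A$ not all zero. Choose $P_{L,K}\ne0$ with $|L|+|K|$ maximal and apply $b_Lc_K$. By (F1), this gives $P_{L,K}v=0$, contradicting Proposition 4. ∎

## 5. Proof of the Theorem

The family (8) has $\sum_l\binom nl2^{n-l}2^l=4^n$ members. They lie in $U_n\subset W_{[1,n]}$ by Section 3. Parts (a) and (c) therefore follow once we show that they are linearly independent.

By Corollary 5, we can grade the span of the monomials (9) by $\deg t_p^*=\deg b_p^*=1$ and $\deg c_p^*=0$. The operators $\bar b_p$ and $c_p$ preserve degree by (4), so $\bar b_Mc_NB_J$ has degree $n-|J|$. It is thus enough to rule out a nontrivial relation
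$$\sum_{M,N,J}\lambda_{M,N,J}\,\bar b_Mc_NB_J=0$$
in which all the sets $J$ have the same size $l$. Put $m=n-l$.

Among the nonzero coefficients, choose one whose pair $(M_0,N_0)$ has $|M_0|+|N_0|$ minimal. Apply $\bar b_{[1,m]\setminus M_0}\,c_{[1,l]\setminus N_0}$ to the relation. By anticommutativity, a term vanishes unless $M\subset M_0$ and $N\subset N_0$. By minimality, only $(M,N)=(M_0,N_0)$ remains, so
$$\sum_J\lambda_{M_0,N_0,J}\;\bar b_{[1,m]}\,c_{[1,l]}\,B_J=0 .$$

The operator $c_{[1,l]}$ kills all terms of (6) except those with $K=[1,l]$, and $C^I_{J,[1,l]}=\delta_{IJ}$ by (5). Using (4), we obtain
$$\bar b_{[1,m]}\,c_{[1,l]}\,B_J=\pm\,\bar b_{[1,m]}\,b^*_{J^c}\,v=\pm\,(t_1^*)^m\det\big(h_{i-p}\big)_{i\in J^c,\;1\le p\le m}\;v,$$
where $h_0=1$ and $h_r=0$ for $r<0$.

By the Jacobi–Trudi identity [7, I.(3.4)], these determinants are, up to sign, distinct Schur functions written as polynomials in the complete symmetric functions. They are therefore linearly independent in $A$. Proposition 4 now gives $\lambda_{M_0,N_0,J}=0$ for all $J$, a contradiction. This proves (a) and (c).

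Every element of $W$ lies in $\tau^{-r}W_{[1,n]}$ for some $r$ and $n$. By (a), it is a combination of the monomials (9). Together with Corollary 5, this proves (b). ∎

## 6. Completeness does not need (F2)

This section is not needed for the Theorem.

**Proposition 6.** *Part (b) follows from (F1) and (F3) alone. So do (a) and (c), if products of fermionic creation operators are read as antisymmetrized products.*

*Proof.* For $y_1,\dots,y_r$ among the $b_p^*,c_p^*$, put
$$y_1\wedge\dots\wedge y_r=\frac1{r!}\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(r)} .$$
Read the full product of fermionic creation operators in (6), (7) and (9) in this way. The proofs above used three properties of these products.

1. *They are alternating and commute with $A$.* This holds by construction and by (F1).
2. *An annihilation operator acts on $(y_1\wedge\dots\wedge y_r)v$ by the usual signed sum of contractions.* This holds for ordered products by (F1), and hence for wedges by averaging.
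3. *The vectors (7) lie in $W_{[1,n]}$.* The proof of Proposition 2 does not use (F2). It applies to every ordering of the factors, because relabelling the variables changes a bracket only by a sign.

So (a), (b) and (c) hold for antisymmetrized products.

It remains to pass to ordered monomials in (b). By property 2, the difference
$$y_1\cdots y_r\,v-(y_1\wedge\dots\wedge y_r)\,v$$
is killed by every product of $r$ or more of the operators $b_p,c_p$. Expand it in antisymmetrized monomials with coefficients in $A$. The argument of Corollary 5 shows that only monomials with fewer than $r$ fermions occur. The ordered monomials are thus related to the antisymmetrized ones by a unitriangular transformation over $A$, and so they also form a basis. ∎
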